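\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ecc}{\overline{\mathrm{co}}}

\begin{document}

\title{Numerical index of complex quasi-reflexive Banach spaces}
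\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex quasi-reflexive Banach space with numerical
index~$1$ is reflexive. In particular, the complex James space has no
equivalent norm with numerical index~$1$. For real scalars this has
been known since 1999. We also exclude a class of infinite-dimensional
complex reflexive spaces, although the general reflexive case remains
open.
\end{abstract}

\maketitle

\section{Introduction}

The numerical index of a Banach space measures how well the norm of an
operator can be recovered from its numerical range. Its study goes back
to a 1970 paper by J.~Duncan, C.~McGregor, J.~Pryce, and A.~White
\cite{DMPW}. The early theory is collected in \cite{BD}, and the survey
\cite{KMP} describes later developments and many open questions.

Let $X$ be a Banach space, with closed unit ball $B_X$, unit sphere
$S_X$ and dual $X^*$. The \emph{numerical radius} of a bounded linear
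operator $T$ on $X$ is
$$
v(T)=\sup\{|f(Tx)|\ :\ x\in S_X,\ f\in S_{X^*},\ f(x)=1\},
$$
and the \emph{numerical index} of $X$ is
$$
n(X)=\inf\{v(T)\ :\ \|T\|=1\}.
$$
So $n(X)=1$ means that $v(T)=\|T\|$ for every $T$, as happens in the
spaces $C(K)$ and $L_1(\mu)$ \cite{DMPW}. If this equality is only
required of rank-one operators, one obtains the \emph{alternative
Daugavet property} of M.~Mart\'{\i}n and T.~Oikhberg \cite{MO}.

Values of the index smaller than $1$ say little about the isomorphic
type of a space. Indeed, C.~Finet, M.~Mart\'{\i}n, and R.~Pay\'a
\cite{FMP} showed that a separable space of dimension greater than one
can be renormed to have any index in $[0,1[$ in the real case, and any
index in $[\e^{-1},1[$ in the complex case. The value $1$ is different.
In 1999, G.~L\'opez, M.~Mart\'{\i}n, and R.~Pay\'a \cite{LMP} proved
that an infinite-dimensional \emph{real} Banach space with the
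Radon-Nikod\'ym property (RNP) and numerical index~$1$ contains
$\ell_1$. They concluded that no infinite-dimensional real reflexive or
quasi-reflexive space can be renormed to have numerical index~$1$.
(A space is \emph{quasi-reflexive} if it has finite codimension in its
bidual; James's space \cite{James} is the classical non-reflexive
example.) Later, A.~Avil\'es, V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i},
and V.~Shepelska \cite{AKMMS} showed that the dual of every
infinite-dimensional real space with numerical index~$1$ contains
$\ell_1$.

These results depend on the scalars being real. The proof in \cite{LMP}
starts from the fact that extreme functionals have modulus one at
denting points. For real scalars this leaves only the two values $\pm1$,
so convergent sequences of such values are eventually constant. Nothing
similar holds on the unit circle, and the complex version of the theorem
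has remained open. We refer to \cite[\S4]{KMP} and, for a recent mention
of the reflexive case, to \cite[\S5]{DRR}.

Our main purpose is to settle the non-reflexive part of this problem: we
show that \emph{a complex Banach space with numerical index~$1$ is
either reflexive or of infinite codimension in its bidual}. The
discreteness of $\{-1,1\}$ is replaced by an algebraic rigidity
property. In a quasi-reflexive space, the discontinuities of elements of
the bidual on the extreme functionals are described by finitely many
parameters. The modulus-one condition makes these parameters satisfy a
system of polynomial equations, and a theorem of M.~Rosenlicht shows
that this system has only finitely many solutions.

The paper is organized as follows. Section~\ref{sec:tools} contains the
facts we need about extreme points, a criterion for an element of the
bidual to belong to the space, and the algebraic lemma. The main theorem
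is proved in Section~\ref{sec:main}. In Section~\ref{sec:reflexive} we
turn to reflexive spaces, for which we obtain only a partial result: we
exclude those in which weakly null sequences admit suitable upper
estimates.

Let us fix some terminology. From now on all spaces are complex, and
$\T$ is the unit circle. We write $\ext(A)$ and $\ecc(A)$ for the set of
extreme points and the closed convex hull of $A$, and we regard every
space as a subspace of its bidual. A \emph{denting point} of $B_X$ is a
point which lies in open slices of $B_X$ of arbitrarily small diameter.
Denting points of $B_X$ are extreme in $B_{X^{**}}$, and their closed
convex hull is $B_X$ when $X$ has the RNP \cite{Bourgin}. Closed
subspaces and duals of quasi-reflexive spaces are quasi-reflexive
\cite{CY}. A separable quasi-reflexive space has separable bidual, so
every quasi-reflexive space has the RNP. When we say that a function is
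continuous \emph{on} a set, we mean that its restriction to that set is
continuous. Finally, for $s,t\in\C^d$ we write
$\langle s,t\rangle=\sum_j s_jt_j$ (without conjugation), and $|s|$ is
the Euclidean norm.

\section{Extreme points and two lemmas}\label{sec:tools}

We start from the following known characterization, which builds on
\cite[Lemma~1]{LMP}.

\begin{prop}[{\cite[Theorem~1]{Mar}, \cite[\S2]{MO}}]\label{prop:known}
For a Banach space $X$ with the RNP, the following are equivalent:
\begin{enumerate}
\item[(i)] $n(X)=1$;
\item[(ii)] $X$ has the alternative Daugavet property;
\item[(iii)] $|z(f)|=1$ for every $z\in\ext(B_{X^{**}})$ and every
$f\in\ext(B_{X^*})$.
\end{enumerate}
\end{prop}

For such a space we will always write
$$
F=\ext(B_{X^*}),\qquad E=\overline{\ext(B_{X^{**}})}^{\,w^*},
$$
and we endow both sets with their weak$^*$ topologies. By (iii),
\begin{equation}\label{eq:unimodular}
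|z(f)|=1\qquad (z\in E,\ f\in F).
\end{equation}

\begin{prop}\label{prop:basic}
Let $X$ be a Banach space with the RNP and $n(X)=1$. Then:
\begin{enumerate}
\item[(a)] $F$ is weak$^*$-compact;
\item[(b)] every separable subspace of $X$ is contained in a separable
closed subspace $Y$ with $n(Y)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\subset E$ be the set of denting points of $B_X$, so that
$B_X=\ecc(D)$.

(a) If $f$ is in the weak$^*$-closure of $F$, then $|f(x)|=1$ for all
$x\in D$. If $f=(g+h)/2$ with $g,h\in B_{X^*}$, the strict convexity of
the disc gives $g=h$ on $D$. Hence $g=h$, and $f\in F$.

(b) Starting from the given subspace $Y_0$, choose separable subspaces
$Y_0\subset Y_1\subset\cdots$ with $B_{Y_k}\subset\ecc(D\cap Y_{k+1})$.
The closure $Y$ of their union satisfies $B_Y=\ecc(D\cap Y)$. Given an
operator $T$ on $Y$ and $\eps>0$, take $x\in D\cap Y$ with
$\|Tx\|>\|T\|-\eps$, and $f\in F$ with $|f(Tx)|=\|Tx\|$. Since
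$|f(x)|=1$, a rotation of $f|_Y$ shows that $v(T)>\|T\|-\eps$.
\end{proof}

If $Y^*$ is separable, every $\xi\in Y^{**}$ is the weak$^*$ limit of a
bounded sequence in $Y$, so $\xi$ is of the first Baire class on the
compact metrizable space $(B_{Y^*},w^*)$. By Baire's theorem, the
restriction of finitely many such elements to a nonempty closed set has
a dense set of common points of continuity. The next lemma says that
these points cannot always be replaced by open sets. The second
paragraph of its proof is a special case of V.~Fonf's theorem on the
thickness of boundaries \cite{Fonf}; we include the short argument.

\begin{lemma}\label{lem:continuity}
Let $Y$ be a Banach space with the RNP and separable dual, let $K$ be a
weak$^*$-compact set with $\ext(B_{Y^*})\subset K\subset B_{Y^*}$, and
let $\xi\in Y^{**}$. Suppose that every nonempty closed subset of $K$
has a nonempty relatively open subset on which $\xi$ is continuous. Then
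$\xi\in Y$.
\end{lemma}

\begin{proof}
Call a subset of $K$ \emph{good} if it can be covered by countably many
closed sets on each of which $\xi$ is continuous. As $K$ is compact and
metrizable, the union $G$ of all good open sets is good. If $G\neq K$,
there is an open set $V$ such that $V\setminus G$ is nonempty and $\xi$
is continuous on $V\setminus G$. This last set is an $F_\sigma$, so it
is good. Then $V$ is good, which is absurd. Hence $K$ is good. Taking
finite unions, we may write $K$ as the union of an increasing sequence
of nonempty closed sets $K_n$ on each of which $\xi$ is continuous.

We claim that, for some $n$, the restriction map $J:Y\to C(K_n)$ is an
isomorphic embedding. Otherwise, there are $y_m\in S_Y$ such that
$|f(y_m)|<1/m$ for all $f\in K_m$. Consider the equivalent norm
$$
\nn{y}=\sup_{n\in\N}\ \Bigl(1+\frac1n\Bigr)\max_{f\in K_n}|f(y)|
\qquad(y\in Y).
$$
Every $y$ attains its original norm at a point of $K$, so
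$\|y\|<\nn{y}$ for $y\neq0$. Let $y$ be a denting point of the new unit
ball, put $\eta=(1-\|y\|)/2>0$, and choose $N$ with
$(1+1/N)(1-\eta)\leq1$. Treating separately the terms with $n\leq N$ and
those with $n>N$, we obtain
$$
\nn{y\pm\eta y_m}\leq 1+\frac{2\eta}{m}\qquad(m\geq N).
$$
Therefore, every open slice of the new ball containing $y$ contains, for
all large $m$, one of the two points $(y\pm\eta y_m)/(1+2\eta/m)$. Its
diameter is then at least $\eta$. This contradicts the choice of $y$ and
proves the claim.

Finally, let $(u_k)$ be a bounded sequence in $Y$ which converges
weak$^*$ to $\xi$. Then $(Ju_k)$ converges pointwise to the continuous
function $\xi|_{K_n}$, and so weakly in $C(K_n)$ by dominated
convergence. Since $J(Y)$ is weakly closed and $J$ is an isomorphism
onto it, $(u_k)$ converges weakly in $Y$. Thus $\xi\in Y$.
\end{proof}

The second lemma is algebraic. It rests on the following result of
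M.~Rosenlicht \cite{Ros} (see also \cite[\S1]{KKV}): \emph{if $V$ and
$W$ are irreducible complex affine varieties, every nowhere vanishing
regular function on $V\times W$ is the product of a regular function on
$V$ and a regular function on $W$.}

\begin{lemma}\label{lem:algebraic}
Let $S,T\subset\C^d$ be such that
$$
|1+\langle s,t\rangle|=1\qquad(s\in S,\ t\in T).
$$
If $\{s\in S\ :\ |s|<\delta\}$ spans $\C^d$ for every $\delta>0$, then
$T$ is finite.
\end{lemma}

\begin{proof}
Let $V$ and $W$ be the Zariski closures in $\C^{2d}$ of the sets
$\{(s,\bar s): s\in S\}$ and $\{(t,\bar t): t\in T\}$, respectively. The
polynomial identity
\begin{equation}\label{eq:unit}
(1+\langle s,t\rangle)(1+\langle s',t'\rangle)=1
\end{equation}
holds on the product of these two sets. Passing to the closure in one
variable at a time, it holds for all $(s,s')\in V$ and $(t,t')\in W$.

Let $V_1,\dots,V_r$ be the irreducible components of $V$ which contain
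the origin. The remaining components are finitely many closed sets which
miss the origin. So there is $\delta>0$ such that
$(s,\bar s)\in V_1\cup\dots\cup V_r$ whenever $s\in S$ and $|s|<\delta$.

Fix an irreducible component $W_0$ of $W$. By \eqref{eq:unit}, the
function $1+\langle s,t\rangle$ has no zeros on $V_i\times W_0$, and
Rosenlicht's theorem allows us to write it there as
$\alpha(s,s')\beta(t,t')$. Evaluating at $(s,s')=0$, we see that $\beta$
is constant. Hence, for every $s\in S$ with $|s|<\delta$, the function
$\langle s,t\rangle$ is constant on $W_0$. These vectors $s$ span
$\C^d$, so the coordinate $t$ itself is constant on $W_0$. As $W$ has
finitely many components, $T$ is finite.
\end{proof}

\section{The main result}\label{sec:main}

Besides the two lemmas above, we will use two standard facts from real
algebraic geometry \cite[Chapter~2]{BCR}. A set defined from real
polynomial equations and inequalities by means of logical connectives
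and quantifiers is semialgebraic (the Tarski-Seidenberg theorem). A
semialgebraic set is a finite union of locally closed sets, and so it is
$\sigma$-compact.

\begin{theorem}\label{th:main}
Let $X$ be a complex quasi-reflexive Banach space with $n(X)=1$. Then
$X$ is reflexive.
\end{theorem}

\begin{proof}
Suppose that $X$ is not reflexive. Then it has a separable non-reflexive
closed subspace and, by Proposition~\ref{prop:basic}(b), we may assume
that $X$ itself is separable. Now $X$ and $X^*$ have the RNP and
separable duals, so Lemma~\ref{lem:continuity} is available both for
$(Y,K)=(X,F)$ and for $(Y,K)=(X^*,E)$.

Let $d=\dim X^{**}/X\geq1$. Choose $e_1,\dots,e_d\in X^{**}$ and
$e_1^*,\dots,e_d^*\in X^{***}$ such that each $e_i^*$ vanishes on $X$
and $e_i^*(e_j)=\delta_{ij}$. Define
$$
a(f)=\bigl(e_j(f)\bigr)_{j=1}^d\quad(f\in X^*),\qquad
b(z)=\bigl(e_j^*(z)\bigr)_{j=1}^d\quad(z\in X^{**}).
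$$
The maps $a|_F$ and $b|_E$ are bounded and of the first Baire class, and
$z-\sum_j e_j^*(z)e_j\in X$ for every $z\in X^{**}$.

We record the jumps of $a$ in the set $\Gamma$ of all pairs
$(f,s)\in F\times\C^d$ for which there is a sequence $(f_k)$ in $F$ with
$$
f_k\xrightarrow{\ w^*\ }f\qquad\text{and}\qquad
a(f_k)\longrightarrow a(f)+s.
$$
For such a sequence we have
\begin{equation}\label{eq:jump}
z(f_k)\longrightarrow z(f)+\langle s,b(z)\rangle\qquad(z\in X^{**}),
\end{equation}
because this is true for $z\in X$ and for $z=e_1,\dots,e_d$. Together
with \eqref{eq:unimodular}, this gives
\begin{equation}\label{eq:circle}
\bigl|z(f)+\langle s,b(z)\rangle\bigr|=1
\qquad\bigl(z\in E,\ (f,s)\in\Gamma\bigr).
\end{equation}

\smallskip
\emph{Step 1. For every $\delta>0$, the set
$\{s : (f,s)\in\Gamma\text{ for some }f,\ |s|<\delta\}$ spans $\C^d$.}

If not, there are $\delta>0$ and $t\in\C^d\setminus\{0\}$ such that
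$\langle s,t\rangle=0$ for every $s$ in this set. Put
$z=\sum_j t_je_j$, so that $z\notin X$ and $b(z)=t$. Let $C$ be a
nonempty closed subset of $F$. Since $a|_C$ has a point of continuity,
there is a nonempty relatively open $U\subset C$ with
$\diam a(U)<\delta$. Let $(f_k)$ be a sequence in $U$ converging to
$f\in U$. Every subsequence has a further subsequence along which
$a(f_k)\to a(f)+s$ for some $s$. Here $(f,s)\in\Gamma$ and $|s|<\delta$,
so \eqref{eq:jump} gives $z(f_k)\to z(f)$ along it. Thus $z$ is
continuous on $U$. Lemma~\ref{lem:continuity} now yields $z\in X$, a
contradiction.

\smallskip
\emph{Step 2. For every $z\in E$, the set
$$
T_z=\bigl\{t\in\C^d\ :\ |z(f)+\langle s,t\rangle|=1
\text{ for all }(f,s)\in\Gamma\bigr\}
$$
is finite. It contains $b(z)$ and, more generally, the limit of
$(b(z_k))$ whenever this limit exists and $(z_k)$ is a sequence in $E$
converging to $z$.}

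Let $S=\{\overline{z(f)}\,s : (f,s)\in\Gamma\}$. Since $|z(f)|=1$, we
have $|1+\langle s,t\rangle|=1$ for all $s\in S$ and $t\in T_z$. By
Step~1, the elements of $S$ of norm less than $\delta$ span $\C^d$ for
every $\delta>0$. So $T_z$ is finite by Lemma~\ref{lem:algebraic}. For
the second assertion, apply \eqref{eq:circle} to $z_k$ and pass to the
limit, using that $z_k(f)\to z(f)$ for $f\in X^*$.

\smallskip
\emph{Step 3. The set $E$ is a countable union of closed sets $E_k$ with
the following property: there is $\rho_k>0$ such that, for every
$z\in E_k$, any two distinct points of $T_z$ are at distance at least
$\rho_k$.}

Let $\{(g_i,s_i):i\in\N\}$ be dense in $\Gamma$ for the norm topology of
the separable space $X^*\times\C^d$. For $n\in\N$ and $p\in\C^n$, put
$$
T^n(p)=\bigl\{t\in\C^d\ :\ |p_i+\langle s_i,t\rangle|^2=1
\text{ for } i=1,\dots,n\bigr\},
$$
and consider the continuous map $\pi_n:E\to\C^n$ given by
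$\pi_n(z)=(z(g_i))_{i=1}^n$. For fixed $z\in E$, the sets
$T^n(\pi_n(z))$ form a decreasing sequence of real algebraic sets whose
intersection is $T_z$. By Hilbert's basis theorem, this sequence is
eventually equal to $T_z$.

Let $P_{n,m}$ be the set of those $p\in\C^n$ for which any two distinct
points of $T^n(p)$ are at distance at least $1/m$. Since each $T_z$ is
finite, we have just shown that
$$
E=\bigcup_{n,m\in\N}\pi_n^{-1}(P_{n,m}).
$$
Each $P_{n,m}$ is semialgebraic, hence $\sigma$-compact. Therefore
$\pi_n^{-1}(P_{n,m})$ is a countable union of closed sets. These sets
have the required property with $\rho_k=1/m$, because
$T_z\subset T^n(\pi_n(z))$.

\smallskip
\emph{Step 4. Conclusion.}

Let $C$ be a nonempty closed subset of $E$. By Step~3 and the Baire
category theorem, some $E_k$ contains a nonempty relatively open subset
$U$ of $C$. The points of continuity of $b|_C$ are dense in $C$, so we
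may shrink $U$ to get $\diam b(U)<\rho_k$. Let $(z_j)$ be a sequence in
$U$ converging to $z\in U$, and let $t$ be a cluster point of the
bounded sequence $(b(z_j))$. By Step~2, both $t$ and $b(z)$ belong to
$T_z$. As $|t-b(z)|<\rho_k$, they coincide. Hence $b$ is continuous on
$U$.

In particular, $e_1^*$ satisfies the hypothesis of
Lemma~\ref{lem:continuity} with $(Y,K)=(X^*,E)$, and so $e_1^*\in X^*$.
But $e_1^*$ vanishes on $X$, so $e_1^*=0$. This contradicts
$e_1^*(e_1)=1$.
\end{proof}

Quasi-reflexivity is an isomorphic property which implies the RNP. Thus
Proposition~\ref{prop:known} gives the following consequence.

\begin{corollary}\label{cor:renorming}
Let $X$ be a complex Banach space with $0<\dim X^{**}/X<\infty$. Then no
equivalent norm on $X$ has numerical index~$1$, or even the alternative
Daugavet property.
\end{corollary}

\begin{example}
{\slshape The numerical indices of the equivalent norms on the complex
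James space $J$ fill exactly the interval $[\e^{-1},1[$.\ } Indeed, no
complex space has index smaller than $\e^{-1}$ \cite{DMPW}, all values
in this interval occur by \cite{FMP}, and the value $1$ is excluded by
Corollary~\ref{cor:renorming}. The same holds for $J^*$, and for every
separable non-reflexive quasi-reflexive complex space.
\end{example}

\section{A partial result for reflexive spaces}\label{sec:reflexive}

The above proof gives no information when $X^{**}=X$. In this section we
use a different feature of the unit circle, namely the identity
\begin{equation}\label{eq:square}
|\omega-1|^2=2(1-\re\omega)\qquad(\omega\in\T),
\end{equation}
which turns certain linear functions on $F$ into sums of squares.

Following H.~Knaust and E.~Odell \cite{KO}, we say that a Banach space
has \emph{property $(S_p)$} if every weakly null sequence in it has a
subsequence $(v_n)$ with an upper $\ell_p$-estimate. This means that,
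for some constant $C$,
$$
\Bigl\|\sum_n\alpha_nv_n\Bigr\|\leq
C\Bigl(\sum_n|\alpha_n|^p\Bigr)^{1/p}
$$
for all finitely supported sequences of scalars $(\alpha_n)$.

\begin{theorem}\label{th:reflexive}
Let $X$ be an infinite-dimensional complex reflexive Banach space with
$n(X)=1$.
\begin{enumerate}
\item[(a)] Neither $X$ nor $X^*$ has property $(S_2)$.
\item[(b)] If $X$ has $(S_p)$ and $X^*$ has $(S_r)$, where $1<p,r<2$,
then
$$
\frac2p+\frac1r\geq2\qquad\text{and}\qquad\frac1p+\frac2r\geq2.
$$
\end{enumerate}
\end{theorem}

In the reflexive case, $E\subset X$ and $F\subset X^*$ are weakly
compact, and $B_X=\ecc(E)$. For $x\in E$ we write
$$
F_x=\{f\in F\ :\ f(x)=1\}.
$$
By \eqref{eq:unimodular} we have $F=\T F_x$, so
$\|y\|=\max_{f\in F_x}|f(y)|$ for every $y\in X$. The point of the next
lemma is that the norm of $w$ is controlled by the real part of $v$ on
$F_x$, which may be much smaller than $\|v\|$.

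\begin{lemma}\label{lem:domination}
Let $X$ be a complex reflexive space with $n(X)=1$, and let $x\in E$,
$f_0\in F_x$ and $v\in X$. Put $M=\max_{f\in F_x}|\re f(v)|$. Then there
is $w\in X$ with $\|w\|\leq8M$ such that
$$
\re(f-f_0)(v)\leq\re(f-f_0)(w)\qquad(f\in F_x).
$$
\end{lemma}

\begin{proof}
If $M=0$, take $w=0$. Otherwise we may suppose that $M=1$. Fix $\tau>0$
with $\tau(2+\|v\|)^2\leq2$, and let $y=(1-2\tau)x+\tau v$. For
$f\in F_x$ we have
$$
|f(y)|^2=1-2\tau\bigl(2-\re f(v)\bigr)+\tau^2|2-f(v)|^2\leq1,
$$
so $y\in B_X$. Given $0<\eps<1$, choose a convex combination
$y'=\sum_j\lambda_jx_j$ of points of $E$ with $\|y-y'\|<\eps\tau$, and
define
$$
q(f)=\sum_j\lambda_j|f(x_j-x)|^2,\qquad
h=\sum_j\lambda_j\,\overline{f_0(x_j-x)}\,(x_j-x).
$$
For $f\in F_x$, equations \eqref{eq:unimodular} and \eqref{eq:square}
give $q(f)=2(1-\re f(y'))$, whence
\begin{equation}\label{eq:q}
\bigl|q(f)-2\tau\bigl(2-\re f(v)\bigr)\bigr|<2\eps\tau.
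\end{equation}
In particular $q\leq8\tau$ on $F_x$. By the Cauchy-Schwarz inequality,
$|f(h)|\leq\sqrt{q(f_0)q(f)}\leq8\tau$ for all $f\in F_x$, that is,
$\|h\|\leq8\tau$. Moreover, the inequality
$|\alpha|^2-|\beta|^2\geq2\re\bigl(\bar\beta(\alpha-\beta)\bigr)$ yields
$$
q(f)-q(f_0)\geq2\re(f-f_0)(h).
$$
Combining this with \eqref{eq:q}, we see that $w_\eps=-h/\tau$ satisfies
$\|w_\eps\|\leq8$ and
$$
\re(f-f_0)(v)\leq\re(f-f_0)(w_\eps)+2\eps\qquad(f\in F_x).
$$
Any weak cluster point $w$ of $w_\eps$ as $\eps\downarrow0$ does the
job.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reflexive}]
Since $B_X=\ecc(E)$ is not norm compact, neither is $E$. So there are
$x\in E$, $\delta>0$ and a sequence $(x_n)$ in $E$ such that
$v_n=x-x_n$ is weakly null and $\|v_n\|\geq\delta$ for all $n$. Choose
$f_n\in F_x$ with $|f_n(v_n)|=\|v_n\|$. Passing to a subsequence, we may
assume that $(f_n)$ converges weakly to some $f_0\in F_x$ and that
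$\sum_n|f_0(v_n)|^2\leq\delta^2/2$. These properties are inherited by
further subsequences.

For a nonempty finite set $A\subset\N$, put
$$
Q(A)=\sup_{f\in B_{X^*}}\sum_{n\in A}|f(v_n)|^2
=\sup\Bigl\{\Bigl\|\sum_{n\in A}\alpha_nv_n\Bigr\|^2\ :\
\sum_{n\in A}|\alpha_n|^2\leq1\Bigr\},
$$
and let $v=\sum_{n\in A}v_n$. By \eqref{eq:square},
$$
\re f(v)=\frac12\sum_{n\in A}|f(v_n)|^2\qquad(f\in F_x).
$$
Hence $|\re f(v)|\leq Q(A)/2$ on $F_x$, while
$\re(f_m-f_0)(v)\geq\delta^2/4$ for every $m\in A$.
Lemma~\ref{lem:domination} provides $w\in X$ with $\|w\|\leq4Q(A)$ and
$\re(f_m-f_0)(w)\geq\delta^2/4$ for every $m\in A$. Therefore
\begin{equation}\label{eq:product}
Q(A)\,\Bigl\|\sum_{m\in A}\lambda_m(f_m-f_0)\Bigr\|\geq\frac{\delta^2}{16}
\end{equation}
whenever $\lambda_m\geq0$ and $\sum_{m\in A}\lambda_m=1$.

If $X$ has $(S_2)$, we may pass to a subsequence for which $Q(A)$ is
bounded independently of $A$. Then \eqref{eq:product} keeps the convex
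hull of the weakly null sequence $(f_m-f_0)$ away from zero,
contradicting Mazur's theorem.

Under the hypotheses of (b), we may assume that $(v_n)$ has an upper
$\ell_p$-estimate and that $(f_n-f_0)$ has an upper $\ell_r$-estimate.
Take $A=\{1,\dots,k\}$ and $\lambda_m=1/k$. By H\"older's inequality,
the left-hand side of \eqref{eq:product} is at most a constant multiple
of $k^{2/p-1}k^{1/r-1}$. Letting $k\to\infty$, we get $2/p+1/r\geq2$.

The remaining assertions follow by exchanging $X$ and $X^*$, since
$n(X^*)=1$ by Proposition~\ref{prop:known}.
\end{proof}

\begin{remark}
The properties $(S_p)$ are isomorphic, so Theorem~\ref{th:reflexive} is
also an obstruction to renorming. It applies, for instance, to every
infinite-dimensional subspace of a reflexive space with a $2$-convex
unconditional basis, and to the duals of these subspaces. Together with
Theorem~\ref{th:main}, it shows that an infinite-dimensional complex
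quasi-reflexive space $X$, reflexive or not, cannot be renormed to have
numerical index~$1$ if $X$ or $X^*$ has property $(S_2)$.
\end{remark}

We have not been able to decide whether every complex reflexive space
with numerical index~$1$ is finite-dimensional. By
Theorem~\ref{th:main}, this is the only case of the quasi-reflexive
problem which is left. Nor do we know whether Theorem~\ref{th:main}
remains true when $X^{**}/X$ is merely separable.

\end{document}
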